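# A short proof of the van Kampen–Flores theorem for triangulated manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto and Matsushita proved that a condition on the Stiefel–Whitney classes of a manifold prevents the $m$-skeleton of any triangulation from almost embedding in $\mathbb R^{2m}$. We give a direct proof. From an almost embedding we write down one odd map, by cutting a vector at a suitable level, and count the codimension of its zero set. The same map extends Crabb's sharper theorem from closed manifolds to arbitrary ones.

## 1. Introduction

Cohomology is singular, with coefficients in $\mathbb Z_2$. Manifolds are smooth, paracompact, nonempty and without boundary, but need not be compact. A triangulation of $M$ is a simplicial complex $K$ with a homeomorphism $|K|\cong M$. It need not be compatible with the smooth structure. We write $K_m$ for the $m$-skeleton. An *almost embedding* of a complex is a continuous map under which disjoint simplices have disjoint images.

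For an $n$-manifold $M$ put $w_i=w_i(TM)$. For $1\le i\le n$ define

$$
w_i^{(0)}=w_i,\qquad w_i^{(k)}=w_i\,w_1^{(k-1)}+w_{i+1}^{(k-1)},\qquad\text{where } w_{n+1}^{(k-1)}=0. \tag{1}
$$

Set $w^{(k)}(M)=1+w_1^{(k)}+\dots+w_n^{(k)}$.

**Theorem 1** (Kishimoto–Matsushita [KM2, Theorem 1.2]). *Let $K$ triangulate a manifold $M$ of dimension $n=2d+k+1$, where $0\le k\le d-1$, and suppose that $w^{(k)}(M)\ne1$. Then there is no almost embedding $|K_{d+k}|\to\mathbb R^{2d+2k}$.*

### Previous work

Van Kampen [vK] and Flores [F] proved that the $m$-skeleton of the $(2m+2)$-simplex does not almost embed in $\mathbb R^{2m}$. This was extended to all triangulated $(2m+1)$-spheres by Nevo and Wagner [NW], and to mod 2 homology spheres in [KM1].

I know of two proofs of Theorem 1. The original proof [KM2] has four stages.

1. It bounds the height of the space of pairs of distinct points of $M$, using the tangent sphere bundle.
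2. It retracts that space onto the cell complex of pairs of disjoint simplices, the deleted product.
3. It passes to a skeleton of that complex and deduces a topological Radon theorem with a bound on dimensions.
4. It extends the given map over $K$, appends a constraint function as in [BFZ], and applies the Radon theorem.

Crabb's account [C] treats closed manifolds and follows the same plan. He carries out stage 1 in Borel cohomology, uses only the retracting map in stage 2, and handles the constraint by a lemma on Euler classes and zero sets. For closed manifolds he obtains a sharper result [C, Corollary 3.7], namely the closed case of Theorem 2 below.

### What is new

The main contribution is the proof in Section 2. It keeps the tangent sphere bundle, which is where the classes (1) come from. It replaces stages 2–4 by one formula and one codimension count in a vector space. No cell complex of pairs is built, so no retraction onto it is needed. The given map is never extended beyond the skeleton, and there is no constraint function and no intermediate Radon theorem.

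The formula also gives more. Write $\bar w(M)=w(TM)^{-1}=\sum_{j\ge0}\bar w_j(M)$.

**Theorem 2.** *Let $K$ triangulate an $n$-manifold $M$, compact or not. If $K_m$ almost embeds in $\mathbb R^{2m}$, then $\bar w_j(M)=0$ for every $j\ge0$ with $j>2m-n$. In particular, $n\le2m$.*

As shown in Section 3, the hypothesis of Theorem 1 says that $\bar w_j(M)\neq0$ for some $j\ge k+1$. Theorem 2 allows $j=k$ as well, so for $k=0$ no hypothesis on characteristic classes is needed. To my knowledge Theorem 2 is new for noncompact manifolds. Crabb's argument does not cover them: it requires the deleted product to have height at least $2m+1$, which fails for $M=\mathbb R^{2m+1}$.

**Sources of the ideas.** The use of the exponential map and of differences of barycentric coordinates comes from [KM2]. Comparing the homogenized values $(s,sf(x))$ is the standard deleted-join device of Sarkaria; see [S] and [Ma, Chapter 5]. The cut in Lemma 3 is related to the starshaped realization of Bier spheres in [JTZ].

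## 2. Proof of Theorem 1

### Textbook facts

For a metrizable space $X$ with a free involution, let $t\in H^1(X/\pm)$ be the class of the double cover. We say that *$t^N=0$ on $X$* if $t^N$ vanishes in $H^N(X/\pm)$. An *odd map* is a continuous map commuting with the involutions. Odd maps pull $t$ back to $t$. We use three standard facts.

**(A)** If there is an odd map $X\to\mathbb R^N\setminus\{0\}$, then $t^N=0$ on $X$. This holds because $H^N(\mathbb RP^{N-1})=0$.

**(B)** *Projective bundle theorem* [tD, §§19.2, 19.4]. Let $E$ be a vector bundle of rank $r\ge1$ over a paracompact space $B$, with sphere bundle $S(E)$. Then $H^*(S(E)/\pm)$ is a free $H^*(B)$-module on $1,t,\dots,t^{r-1}$, and $t^r=\sum_{i=1}^r w_i(E)t^{r-i}$.

**(C)** *General position.* Let $Z$ be a finite union of submanifolds of a manifold $Y$, each closed as a subset and of codimension greater than $N$. Then $H^N(Y)\to H^N(Y\setminus Z)$ is injective. Indeed, for one submanifold $H^N(Y,Y\setminus Z)=0$ by the Thom isomorphism [MS, §§10–11], and the submanifolds can be removed one at a time.

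### The cut

Regard a complex $L$ on a finite vertex set $V$ as a family of subsets of $V$, including the empty set. Then $|L|\subset\mathbb R^V$ consists of the nonnegative vectors with coordinate sum $1$ whose support is a face.

For $z\in\mathbb R^V$, let $\operatorname{top}(z)\subseteq V$ be the set where $z$ attains its maximum. Say that $z$ **peaks in** $L$ if $\max z>0$ and $\operatorname{top}(z)$ is a face of $L$. This is an open condition, because $\operatorname{top}(z')\subseteq\operatorname{top}(z)$ for $z'$ near $z$.

**Lemma 3.** *If $f\colon|L|\to\mathbb R^q$ is an almost embedding, then there is an odd map $\Phi\colon\mathbb R^V\to\mathbb R^{q+1}$ that is nonzero at every vector peaking in $L$.*

*Proof.* Let $\lambda(z)$ be the least $\lambda\ge0$ for which $\{v:z_v>\lambda\}$ is a face of $L$. It is the maximum of $0$ and the numbers $\min_{v\in I}z_v$, where $I\subseteq V$ runs over the non-faces. Hence it is continuous in $z$. Cut $z$ at this level:

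$$
z^\sharp_v=\max\{z_v-\lambda(z),\,0\}.
$$

If $z^\sharp\neq0$, write $z^\sharp=sx$ with $s>0$ and $x\in|L|$, and put $F(z)=(s,sf(x))$. Otherwise put $F(z)=0$. Since $f$ is bounded, $F$ is continuous. Define

$$
\Phi(z)=F(z)-F(-z).
$$

Suppose that $z$ peaks in $L$. Then $\lambda(z)<\max z$, so $z^\sharp=sx$ with $s>0$. If $\Phi(z)=0$, then $(-z)^\sharp=sy$ with $y\in|L|$ and $f(x)=f(y)$. But $x$ is supported where $z>0$, and $y$ is supported where $z<0$. So $x$ and $y$ lie in disjoint simplices, a contradiction. ∎

### The count

**Proposition 4.** *Let $K$ triangulate a manifold $M$. If $K_m$ almost embeds in $\mathbb R^{2m}$, then $t^{2m+1}=0$ on $S(TM)$.*

*Proof.* A nonzero mod 2 class is nonzero on some cycle, and cycles have compact support. So it suffices to treat $S=S(TM|_B)$ for compact $B\subseteq M$. Choose a Riemannian metric, scaled so that for every $x\in B$ the exponential map is defined and injective on the closed ball of radius $2$ in $T_xM$. The images of these balls form a compact set, which lies in a finite subcomplex. Replace $K$ by that subcomplex, and let $V$ be its vertex set. Consider the open symmetric set

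$$
W=\{z\in\mathbb R^V:\ z\text{ and }-z\text{ both peak in }K\}.
$$

*Step 1: there is an odd map $S\to W$.* Let $x,y$ be distinct points of $|K|$. The vector $x-y$ is nonzero and has coordinate sum $0$, so it has a positive coordinate. All its positive coordinates lie in the support of $x$, so it peaks in $K$. By symmetry, $x-y\in W$. Hence $\xi\mapsto\exp(\xi)-\exp(-\xi)$ is an odd map $S\to W$.

*Step 2: $t^{2m+1}=0$ on $W$.* Let $\Phi\colon\mathbb R^V\to\mathbb R^{2m+1}$ be given by Lemma 3 for $L=K_m$. Suppose that $z\in W$ and $\Phi(z)=0$. Then $z$ and $-z$ both peak in $K$, and neither peaks in $K_m$. So $\operatorname{top}(z)$ and $\operatorname{top}(-z)$ each have at least $m+2$ elements. They are disjoint, since $\max z>0>\min z$. Thus $z$ lies in one of the finitely many linear subspaces

$$
\{z:\ z\text{ is constant on }I\text{ and constant on }J\},\qquad I\cap J=\emptyset,\quad |I|=|J|=m+2.
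$$

By (A), $t^{2m+1}=0$ on the complement of these subspaces in $W$. Each subspace has codimension $2m+2$, so (C), applied in the manifold $W/\pm$, gives $t^{2m+1}=0$ on $W$.

Pulling back along the map of Step 1 gives $t^{2m+1}=0$ on $S$. ∎

*Proof of Theorem 1.* On $S(TM)$ we have

$$
t^{n+k}=\sum_{i=1}^n w_i^{(k)}\,t^{n-i}. \tag{2}
$$

For $k=0$ this is (B). Multiplying by $t$ and substituting for $t^n$ gives exactly the recursion (1), so (2) follows by induction. Since $1,t,\dots,t^{n-1}$ is a basis, $w^{(k)}(M)\ne1$ is equivalent to $t^{n+k}\ne0$. Finally $n+k=2(d+k)+1$, so Proposition 4 with $m=d+k$ rules out an almost embedding. ∎

**Remark.** For the $m$-skeleton of the simplex with $2m+3$ vertices there is no room for the sets $I$ and $J$. So $\Phi$ has no zero on the unit sphere $S^{2m+1}$ of the hyperplane $\sum_v z_v=0$. Thus Lemma 3 and the Borsuk–Ulam theorem give the classical van Kampen–Flores theorem at once.

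## 3. One more class: proof of Theorem 2

This section is not needed for Theorem 1. We first restate (B). For a bundle $E$ of rank $r\ge1$,

$$
t^N=0\text{ on }S(E)\iff \bar w_j(E)=0\text{ for all }j\ge0\text{ with }j>N-r. \tag{3}
$$

Indeed, by (B) the left side says that $p(T)=\sum_{i=0}^r w_i(E)T^{r-i}$ divides $T^N$ in $H^*(B)[T]$. As a formal Laurent series in $T^{-1}$,

$$
T^N/p(T)=\sum_{j\ge0}\bar w_j(E)\,T^{N-r-j}.
$$

This is a polynomial exactly when the right side of (3) holds. By (2) and (3), $w^{(k)}(M)\neq1$ if and only if $\bar w_j(M)\ne0$ for some $j\ge k+1$, as stated in the introduction.

*Proof of Theorem 2.* The case $n=0$ is trivial, so let $n\ge1$. Proposition 4 and (3) give $\bar w_j(M)=0$ for $j>2m+1-n$. It remains to treat $j=2m+1-n$, when this number is nonnegative.

Either $j\le m$, or $n\le m$ and $K_m=K$. In both cases $H^j(M)\to H^j(|K_m|)$ is injective. So it suffices to show that $\bar w_j(M)$ vanishes on every finite subcomplex $B$ of $K_m$. Let $E=TM|_B\oplus\mathbb R$, a bundle of rank $n+1$. By (3), it suffices to show that $t^{2m+1}=0$ on $S(E)$.

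For this $B$, take the metric, the finite complex, $S$, $W$ and $\Phi$ as in the proof of Proposition 4. Enlarge $W$ to the open symmetric set

$$
W'=W\cup\{z:\Phi(z)\ne0\}\subseteq\mathbb R^V\setminus\{0\}.
$$

The map $\Phi$ has no new zeros in $W'$, so the argument of Step 2 gives $t^{2m+1}=0$ on $W'$. It remains to construct an odd map $S(E)\to W'$.

The bundle $S(E)$ is the fibrewise suspension of $S$. It is obtained from $S\times[-2,2]$ by collapsing each fibre of $S\to B$ at each end, and its involution is $(\xi,s)\mapsto(-\xi,-s)$. For a unit vector $\xi$ at $x\in B$, put

$$
g(\xi,s)=
\begin{cases}
x-(2-s)\exp(-2\xi), & 1\le s\le2,\\
\exp\big((1-s)\xi\big)-\exp\big(-(1+s)\xi\big), & -1\le s\le1,\\
(2+s)\exp(2\xi)-x, & -2\le s\le-1.
\end{cases}
$$

The formulas agree at $s=\pm1$. Also $g(\xi,\pm2)=\pm x$ and $g(-\xi,-s)=-g(\xi,s)$. So $g$ defines an odd map $S(E)\to\mathbb R^V$. We check that its values lie in $W'$.

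For $|s|\le1$, the value is a difference of two distinct points of $|K|$, so it lies in $W$ by Step 1.

For $1\le s\le2$, the value $z$ satisfies $x-y\le z\le x$ coordinatewise, where $y=\exp(-2\xi)\ne x$. Hence $z$ has a positive coordinate, and all its positive coordinates lie in the support of $x$. That support is a face of $K_m$, because $x\in B$. So $z$ peaks in $K_m$, and $\Phi(z)\ne0$ by Lemma 3. The case $s\le-1$ follows by oddness.

This proves the vanishing statement. Since $\bar w_0(M)=1\neq0$, it forces $n\le 2m$. ∎

## References

[BFZ] P. V. M. Blagojević, F. Frick and G. M. Ziegler, *Tverberg plus constraints*, Bull. Lond. Math. Soc. **46** (2014), 953–967.

[C] M. C. Crabb, *New perspectives on a classical embedding theorem*, arXiv:2504.01436 (2025).

[F] A. Flores, *Über $n$-dimensionale Komplexe, die im $R_{2n+1}$ absolut selbstverschlungen sind*, Ergeb. Math. Kolloq. **6** (1932/1934), 4–7.

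[JTZ] F. D. Jevtić, M. Timotijević and R. T. Živaljević, *Polytopal Bier spheres and Kantorovich–Rubinstein polytopes of weighted cycles*, arXiv:1812.00397 (2018).

[KM1] D. Kishimoto and T. Matsushita, *Van Kampen–Flores theorem for cell complexes*, Discrete Comput. Geom. **71** (2024); arXiv:2109.09919.

[KM2] D. Kishimoto and T. Matsushita, *Van Kampen–Flores theorem and Stiefel–Whitney classes*, arXiv:2304.08043 (2023).

[Ma] J. Matoušek, *Using the Borsuk–Ulam Theorem*, Universitext, Springer, 2003.

[MS] J. W. Milnor and J. D. Stasheff, *Characteristic Classes*, Annals of Mathematics Studies **76**, Princeton University Press, 1974.

[NW] E. Nevo and U. Wagner, *On the embeddability of skeleta of spheres*, Israel J. Math. **174** (2009), 381–402.

[S] K. S. Sarkaria, *A generalized van Kampen–Flores theorem*, Proc. Amer. Math. Soc. **111** (1991), 559–565.

[tD] T. tom Dieck, *Algebraic Topology*, European Mathematical Society, 2008.

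[vK] E. R. van Kampen, *Komplexe in euklidischen Räumen*, Abh. Math. Sem. Univ. Hamburg **9** (1933), 72–78.
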